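\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lie}[1]{\operatorname{\textsl{#1}}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Gt}{\Lie{G}_2}
\newcommand{\SU}{\Lie{SU}}
\newcommand{\SP}{\Lie{Sp}}
\newcommand{\Un}{\Lie{U}}
\newcommand{\Spin}{\Lie{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Hodge}{\mathord{*}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[$\Gt$-metrics with simple symmetry]
{Cohomogeneity-one $\Gt$-metrics with simple symmetry: a short proof}
\author{Claude}
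\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25; secondary 53C29, 57S15}
\keywords{$G_2$, holonomy, weak holonomy, cohomogeneity one}

\begin{abstract}
  A short proof is given of Cleyton and Swann's classification of the
  holonomy and weak holonomy $\Gt$-structures on which a compact simple Lie
  group acts with cohomogeneity one.  A principal orbit is encoded by three
  roots with sum zero, so one calculation serves for all the groups.  The
  special orbits are then read off from the explicit solutions, and no list
  of topological types or boundary conditions is needed.  Completeness is
  not assumed, and two small corrections are made to the list of incomplete
  solutions.
\end{abstract}
\maketitle

\section{Introduction}

A three-form $\phi$ on a seven-manifold $M$ is a $\Gt$-structure if it is
modelled at each point on the multiplication of the imaginary octonions.
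Such a form comes with a metric $g$, an orientation and a dual four-form
$\Hodge\phi$.  We are concerned with the equations
\begin{equation}
  \label{eq:main}
  d\phi=\lambda\Hodge\phi,\qquad d\Hodge\phi=0,
\end{equation}
for a constant $\lambda$.  When $\lambda=0$ we speak of a \emph{holonomy}
solution: the holonomy group lies in $\Gt$ and the Ricci tensor vanishes
\cite{Bryant}.  When $\lambda\ne0$ the structure has \emph{weak holonomy}
$\Gt$ in the sense of Gray \cite{Gray}, and is Einstein with positive
scalar curvature \cite{FKMS}.

Cleyton \& Swann \cite{CS} classified the solutions that admit a
cohomogeneity-one action of a compact simple group.  Only $\SU(3)$,
$\SP(2)$ and $\Gt$ occur.  Up to scale, the holonomy solutions form a
one-parameter family for $\SU(3)$ and are finite in number for the other
two groups.  The complete ones are flat $\R^7$ and the metrics of Bryant \&
Salamon \cite{BS} on the bundles of anti-self-dual two-forms of $\CP(2)$
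and $S^4$.  Each principal orbit gives rise to just one weak holonomy
solution, and the only complete examples are the round $S^7$ and $\RP(7)$.
Precise statements are in Theorems \ref{thm:hol} and~\ref{thm:weak}.

The proof in \cite{CS} lists the possible isotropy algebras and computes
the invariant forms for each of the three groups.  It then solves the
cosymplectic equation $d\Hodge\phi=0$, enumerates the cohomogeneity-one
manifolds with their boundary conditions, and checks smoothness using a
theorem of Glaeser.  The later accounts \cite{BHP,HN} quote the list of
orbits and also compute on each orbit separately.

Our proof is shorter at three places.  First, a dimension count shows that
the isotropy group has maximal rank.  The orbit is then described by three
roots, and the Cartan three-form gives its structure equations with no
matrices and no division into cases.  Second, we solve the equations before
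asking what $M$ is.  Two facts then decide which special orbits can be
added: Killing fields stay bounded near any special orbit, and the volume
of the orbits is stationary at one of codimension one.  Third, one of the
structure equations is already the smoothness condition for the
Bryant--Salamon solutions.  No result of \cite{CS} or \cite{BS} is assumed.

Several ingredients are due to others.  The orbits are three-symmetric
spaces, whose description by roots goes back to Wolf \& Gray \cite{WG}.
The shape of the invariant three-form and the first integrals of the
equations are in \cite{CS}.  Taking the four-form of an orbit as the
unknown, moving in a fixed cohomology class, is Hitchin's idea
\cite{Hitchin}.  For $\SU(3)$ the holonomy equations are those of Euler's
top, as Dancer observed (see \cite[Remark~9.4]{CS}), and Cveti\v c et
al.~\cite{CGLP} integrated them by the method of Belinskii et
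al.~\cite{BGPP}.  Our integration is essentially theirs.  The weak holonomy
solutions are the sine cones of \cite{BM,FIMU}, and formula \eqref{eq:BS}
is that of Bryant \& Salamon; see also \cite{GPP}.

Our list of incomplete solutions differs in two respects from the one in
the arXiv version of \cite{CS}, whose numbering we use.  There are three
holonomy solutions with orbit $\CP(3)$, where Theorem~9.3 of that paper
counts two.  Also, each sine cone has a free $\Z_2$-quotient with a special
orbit of codimension one, which Theorem~9.2 of that paper excludes for
$\SU(3)$ and $\SP(2)$.  The complete solutions are unaffected.  We do not
discuss the global examples in \cite{CS} that are merely cosymplectic.

\section{$\Gt$-Structures and Group Actions}
\label{sec:prelim}

We recall some standard material.  The subgroup of $\Gt$ fixing a unit
covector $\nu$ is $\SU(3)$, see \cite{Bryant}.  Thus $\ker\nu$ has a
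complex structure $J$, a Hermitian form $\omega$ and a complex volume form
$\Omega$, with
\begin{equation}
  \label{eq:split}
  \phi=\omega\wedge\nu+\re\Omega,\qquad
  \Hodge\phi=\tfrac12\omega^2+\im\Omega\wedge\nu.
\end{equation}
Here $\Omega$ is the product of the elements of a unitary coframe.
Changing the sign of $\nu$ changes that of $J$.

Throughout, $M$ is connected and $G$ is a compact, connected, simple group
that preserves $\phi$ and has six-dimensional principal orbits.  We may
take $G$ simply-connected.  Two structures are \emph{equivalent} if an
equivariant diffeomorphism takes one to a non-zero constant multiple of the
other.  Multiplying $\phi$ by $\mu^3$ multiplies $\Hodge\phi$ by $\mu^4$
and $\lambda$ by $\mu^{-1}$, so we assume that $\lambda$ is $0$ or~$4$.

The following description of $M$ may be found in \cite{BB,Bredon}.  Let $c$
be a unit-speed geodesic normal to the orbits, and let $I$ be a maximal open
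interval on which it runs through principal orbits.  The stabiliser $K$ of
$c(t)$ is the same for all $t\in I$, and it fixes $c'(t)$.  The map
$(t,yK)\mapsto y\,c(t)$ identifies $I\times G/K$ with the union $M_0$ of
the principal orbits, unless $M/G$ is a circle, when $I=\R$ and the map is
a covering.  Any other orbit is called \emph{special}.  It passes through
$c(t_0)$ for an end-point $t_0$ of $I$, and the stabiliser $H$ of $c(t_0)$
acts transitively on the unit normal sphere, which is thus $H/K$.  The
metric is complete exactly when there is a special orbit at each finite end
of~$I$.

\section{Principal Orbits}
\label{sec:orbits}

Write $\lie g=\lie k+\lie m$, orthogonally for a negative multiple
$\langle\cdot,\cdot\rangle$ of the Killing form, and identify $\lie m$ with
the tangent space to the orbit at $c(t)$.  Taking $\nu=dt$ in
\eqref{eq:split}, we see that $K$ acts on $\lie m$ through $\SU(3)$.  The
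kernel of $\lie k\to\lie{su}(3)$ is an ideal of $\lie g$, so it vanishes
and $6\leqslant\dim G\leqslant14$.  Hence $G$ is $\SU(3)$, $\SP(2)$ or
$\Gt$, and $\dim K$ is $2$, $4$ or~$8$.

The rank of a compact group has the parity of its dimension, so $K$ has
rank two.  A maximal torus $T$ of $K$ is therefore maximal in $G$, and maps
onto a maximal torus of $\SU(3)$.  Consequently
$\lie m=\lie m_1+\lie m_2+\lie m_3$ is a sum of three complex lines, whose
weights are roots of $\lie g$ subject to the single relation
\begin{equation*}
  \gamma_1+\gamma_2+\gamma_3=0.
\end{equation*}
The $\lie m_j$ are inequivalent as real $T$-modules.  So $J$, which acts on
each as one of the two rotations through a right angle, is independent
of~$t$.

The remaining roots of $\lie g$ are those of $\lie k\subset\lie{su}(3)$,
and so are differences of the $\gamma_j$.  There are $0$, $2$ or $6$ of
them, which determines the identity component $K^0$:
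\begin{equation*}
  \begin{array}{llll}
    G&\text{roots of }\lie k&K^0&G/K^0\\ \midrule
    \SU(3)&\text{none}&T&F_{1,2}\\
    \SP(2)&\pm(\gamma_2-\gamma_3)&\Un(1)\times\SP(1)&\CP(3)\\
    \Gt&\text{all differences}&\SU(3)&S^6
  \end{array}
\end{equation*}
For $\SP(2)$ the root $\gamma_1$ is long and $\gamma_2,\gamma_3$ are short;
for $\Gt$ all three are short.  In each case the set
$\{\gamma_1,\gamma_2,\gamma_3\}$ is unique up to the Weyl group, and we
regard it as fixed.  Conversely, each $K^0$ in the table does preserve $J$.
Indeed, adding a difference to one of the $\gamma_j$ never gives the
negative of one, as we see by summing coefficients modulo~$3$.

Each component of the normaliser $N_G(K^0)$ contains an element normalising
$T$.  This permutes the six roots $\pm\gamma_j$ and respects their
relation, so it either preserves $J$ or reverses it.  In the first case it
permutes the $\gamma_j$.  Such a permutation is cyclic for $\SU(3)$, and
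comes from $K^0$ for the other two groups.  The second case is realised by
an element $h$ inducing the reflection in $\gamma_1$,
\begin{equation*}
  (\gamma_1,\gamma_2,\gamma_3)\longmapsto(-\gamma_1,-\gamma_3,-\gamma_2).
\end{equation*}
Thus $N_G(K^0)/K^0$ is the symmetric group $\Sigma_3$ for $\SU(3)$ and is
$\Z_2$ otherwise, and its elements that reverse $J$ are the conjugates
of~$h$.  As $K$ preserves $J$, either $K=K^0$ or $G/K=F_{1,2}/\Z_3$.

We turn to the invariant forms.  Choose complex-linear isometries
$u_j\colon\lie m_j\to\mathbb C$ for $\langle\cdot,\cdot\rangle$ and put
\begin{equation*}
  g_j=\abs{u_j}^2,\qquad \omega_j=\tfrac i2u_j\wedge\bar u_j,\qquad
  \Omega_0=u_1\wedge u_2\wedge u_3=\alpha+i\beta.
\end{equation*}
Let $g_0=\sum g_j$ and $\omega_0=\sum\omega_j$.  From now on $(jkl)$ is a
cyclic permutation of $(123)$, and we often omit wedges.  The only cubic
monomials of weight zero in the $u_j$ and $\bar u_j$ are $\Omega_0$ and
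$\bar\Omega_0$.  So the Cartan form $C(X,Y,Z)=\langle[X,Y],Z\rangle$ on
$\lie m$ is a combination of $\alpha$ and $\beta$.  It is non-zero because
$\gamma_2+\gamma_3=-\gamma_1$ is a root.  By rescaling
$\langle\cdot,\cdot\rangle$ and rotating $u_1$ we arrange that
\begin{equation*}
  C=\beta.
\end{equation*}
Now $g_0$, $\omega_0$ and $\Omega_0$ are determined by $J$ and the Lie
bracket.  They are therefore preserved by $K$ and by the cyclic
permutations, whereas
\begin{equation}
  \label{eq:h}
  h^*(\omega_1,\omega_2,\omega_3,\Omega_0)
  =(-\omega_1,-\omega_3,-\omega_2,-\bar\Omega_0).
\end{equation}

On $K$-invariant forms, the exterior derivative of $G/K$ agrees with the
antiderivation $\delta$ of $\Lambda^*\lie m^*$ given on one-forms by
$\delta\xi(X,Y)=-\xi([X,Y]_{\lie m})$.  In other words
$\delta\langle X,\cdot\rangle=-X\hook C$, so
$\delta u_j=-i\,\bar u_k\bar u_l$.  The Leibniz rule gives
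\begin{equation}
  \label{eq:structure}
  \delta\omega_j=\alpha,\quad \delta\alpha=0,\quad
  \delta\beta=-4(\omega_2\omega_3+\omega_3\omega_1+\omega_1\omega_2),\quad
  \delta(\omega_k\omega_l)=0.
\end{equation}

Finally, a $T$-invariant metric on $\lie m$ has the form $\sum f_j^2g_j$
with $f_j>0$.  It is $K$-invariant exactly when the $f_j$ agree for those
roots that $K$ permutes.  A compatible complex volume form is $z\Omega_0$
with $\abs z=f_1f_2f_3$.  We have proved:

\begin{theorem}
  \label{thm:orbits}
  The principal orbit $G/K$ is $F_{1,2}$ or $F_{1,2}/\Z_3$ for $G=\SU(3)$,
  is $\CP(3)$ for $G=\SP(2)$, and is $S^6$ for $G=\Gt$.  On $I\times G/K$,
  \begin{equation}
    \label{eq:phi}
    \phi=\sum f_j^2\omega_j\wedge dt+\re(z\Omega_0),\qquad
    g=dt^2+\sum f_j^2g_j,
  \end{equation}
  for smooth functions $f_j(t)>0$ and $z(t)\in\mathbb C$ with
  $\abs z=f_1f_2f_3$.  One has $f_2=f_3$ for $\CP(3)$, and $f_1=f_2=f_3$
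  for $S^6$ and $F_{1,2}/\Z_3$.  All such functions define invariant
  $\Gt$-structures.\qed
\end{theorem}

\section{Solving the Equations}
\label{sec:solve}

Put $z=p+iq$ and $x_j=f_k^2f_l^2$.  Then $\abs z^4=x_1x_2x_3$ and
$f_j^2=\abs z^2/x_j$, and the volume of an orbit is proportional to
$\abs z^2$.  By \eqref{eq:split} and \eqref{eq:structure},
\begin{align*}
  \Hodge\phi&=\sum x_j\,\omega_k\omega_l+(q\alpha+p\beta)\wedge dt,\\
  d\phi&=4q\sum\omega_k\omega_l
  +\Bigl(\bigl(\textstyle\sum f_j^2-p'\bigr)\alpha+q'\beta\Bigr)\wedge dt,\\
  d\Hodge\phi&=\sum(x_j'-4p)\,\omega_k\omega_l\wedge dt.
\end{align*}
So, for every one of the orbits, \eqref{eq:main} is the system
\begin{equation}
  \label{eq:ode}
  4q=\lambda x_j,\qquad z'=\sum f_j^2+i\lambda z,\qquad x_j'=4p.
\end{equation}

Suppose first that $\lambda=4$.  The first equation says that the $f_j$
have a common value $f$, and that $z=f^3e^{i\theta}$ with $f=\sin\theta$
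and $0<\theta<\pi$.  Dividing the second by $z$ and taking imaginary parts
gives $\theta'=-3+4=1$.  We may thus take $t=\theta$, and the remaining
equations are then satisfied.  The result is the \emph{sine cone} on
$(0,\pi)\times G/K$:
\begin{equation}
  \label{eq:sine}
  \phi=\sin^2t\;\omega_0\wedge dt+\sin^3t\,\re(e^{it}\Omega_0),\qquad
  g=dt^2+\sin^2t\;g_0.
\end{equation}

Now suppose that $\lambda=0$.  Then $z=p$ is real and
$(p^2)'=2p\sum f_j^2\ne0$.  Choose the direction of $c$ so that the volume
of the orbits increases; this makes $p$ positive.  The $x_j$ have the same
positive derivative, so we may use the smallest of them as a coordinate~$s$:
\begin{equation*}
  x_j=s+a_j,\qquad \min a_j=0,\qquad ds=4p\,dt,
\end{equation*}
with the $a_j$ constant.  The second equation of \eqref{eq:ode} now holds
automatically, since logarithmic differentiation of $p^4=x_1x_2x_3$ gives
$p'=\sum p^2/x_j$.  Writing $P=(s+a_1)(s+a_2)(s+a_3)$, we obtain on
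$(0,\infty)\times G/K$ the solution
\begin{equation}
  \label{eq:hol}
  \begin{split}
    \phi_a&=P^{1/4}\Bigl(\alpha+\frac14\sum\frac{\omega_j\wedge ds}{s+a_j}\Bigr),\\
    g&=\frac{ds^2}{16\sqrt P}+\sqrt P\,\sum\frac{g_j}{s+a_j}.
  \end{split}
\end{equation}
For $a=0$ this is the cone $dt^2+t^2g_0$, with $s=t^4$.  For every $a$ the
end $s=0$ is at finite distance, because $P\geqslant s^3$, and the end
$s=\infty$ is at infinite distance.

Theorem~\ref{thm:orbits} requires $a_2=a_3$ for $\CP(3)$, and $a=0$ for
$S^6$ and $F_{1,2}/\Z_3$.  Rescaling $\phi$ multiplies $a$ by an arbitrary
positive constant.  For $F_{1,2}$ the normaliser permutes the $a_j$
arbitrarily, since \eqref{eq:h} gives $h^*\phi_a=-\phi_{(a_1,a_3,a_2)}$.
This leaves the triples in Table~\ref{tab}.  No two of them give equivalent
structures, because the $f_j^2$ are the eigenvalues of the orbit metric
relative to $g_0$ and so determine the $a_j$ up to order.

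\begin{table}[ht]
  \centering\small
  \begin{tabular}{@{}lllcc@{}}
    \toprule
    &&&Complete&Complete\\
    $G$&$G/K$&Triples $a$&holonomy&weak holonomy\\
    \midrule
    $\SU(3)$&$F_{1,2}$&$0$; $(1,b,0)$, $0\leqslant b\leqslant1$
      &$\Lambda^2_-\CP(2)$&none\\
    $\SU(3)$&$F_{1,2}/\Z_3$&$0$&none&none\\
    $\SP(2)$&$\CP(3)$&$0$; $(1,0,0)$; $(0,1,1)$&$\Lambda^2_-S^4$&none\\
    $\Gt$&$S^6$&$0$&$\R^7$&$S^7$, $\RP(7)$\\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{The parameters in \eqref{eq:hol}, and the complete solutions.}
  \label{tab}
\end{table}

\section{Special Orbits and Completeness}
\label{sec:special}

None of the solutions exists for all $t\in\R$.  So $M/G$ is not a circle,
and $M_0$ is an invariant open subset of \eqref{eq:sine} or \eqref{eq:hol}.
Suppose that there is a special orbit $G/H$ at $t=t_0$.  The function $f_j$
is the length along $c$ of the Killing field generated by a unit vector of
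$\lie m_j$.  Hence each $f_j$ has a finite limit at $t_0$, and $\lie h$ is
the sum of $\lie k$ and those $\lie m_j$ for which the limit is zero.

\subsection*{No limit is zero}
Here $H/K=S^0$, so $H=K\cup nK$ for an element $n$ that normalises $K$ and
reflects $c$ about $t_0$.  A neighbourhood of the special orbit is double
covered by $(t_0-\varepsilon,t_0+\varepsilon)\times G/K$, with deck
transformation $(t,yK)\mapsto(2t_0-t,ynK)$.  The volume of the orbits in
this cover is therefore stationary at $t_0$.  That never happens in
\eqref{eq:hol}, and in \eqref{eq:sine} it forces $t_0=\pi/2$.

The deck transformation preserves $\phi$ and reverses $dt$, so $n$ reverses
$J$.  After a cyclic permutation, which is an automorphism of
\eqref{eq:sine}, we may take $n=h$.  Conversely, \eqref{eq:h} shows that
the free involution
\begin{equation*}
  \iota(t,yK)=(\pi-t,yhK)
\end{equation*}
does preserve \eqref{eq:sine}.

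\subsection*{Some limit is zero}
Now $z\to0$, so $t_0$ is an end of the sine cone or is the end $s=0$ of
\eqref{eq:hol}.  There are three possibilities.
\begin{enumerate}
\item For the sine cone, and for $a=0$, all the $f_j$ tend to zero.  Then
  $H=G$ and $G/K$ is a sphere, so $G=\Gt$ and the special orbit is a point.
\item If exactly two of the $a_j$ vanish, then $a=(1,0,0)$.  Only $f_1$
  tends to zero, and the special orbit has codimension three.
\item If exactly one $a_j$ vanishes, then the corresponding
  $f_j^2=\sqrt P/s$ is unbounded as $s\to0$.  This case cannot occur.
\end{enumerate}
In (1) and (2) there is at most one way to add the special orbit.  Indeed,
deleting a submanifold of codimension at least two does not change
distances, so near this orbit $M$ is the metric completion of $M_0$.  An
isomorphism between the principal parts of two extensions thus extends to a
distance-preserving bijection there.  Such a map is smooth by the theorem
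of Myers \& Steenrod \cite{MS}, and it preserves $\phi$ by continuity.

Both extensions exist.  For (2) this is shown in \S\ref{sec:smooth}.  For
(1), the flat structure on $\R^7$ and the standard weak holonomy structure
on the round sphere $S^7=\Spin(7)/\Gt$ are $\Gt$-invariant solutions of
cohomogeneity one.  By \S\ref{sec:solve} they must be the cone and the sine
cone over $S^6$ with their vertices added.  On $S^7$ the involution $\iota$
is the antipodal map, since $h$ is antipodal on $S^6$.

Together with the completeness criterion of \S\ref{sec:prelim}, this gives
the classification.

\begin{theorem}
  \label{thm:hol}
  Let a compact, connected, simple Lie group act with cohomogeneity one on
  a connected manifold with a holonomy $\Gt$-structure.  Then the structure
  is equivalent to an invariant open subset of one of the following:
  \begin{enumerate}
  \item[(i)] flat $\R^7$, with symmetry $\Gt$;
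  \item[(ii)] the Bryant--Salamon structure \eqref{eq:BS} on
    $\Lambda^2_-\CP(2)$, with symmetry $\SU(3)$, or on $\Lambda^2_-S^4$,
    with symmetry $\SP(2)$;
  \item[(iii)] the structure \eqref{eq:hol} on $(0,\infty)\times G/K$, for
    an entry of Table~\ref{tab} with $G\ne\Gt$ and $a\ne(1,0,0)$.
  \end{enumerate}
  All of these are solutions, and no two are equivalent.  Those in
  \textup{(i)} and \textup{(ii)} are complete.  Those in \textup{(iii)} are
  incomplete and extend over no special orbit.\qed
\end{theorem}

\begin{theorem}
  \label{thm:weak}
  Let a compact, connected, simple Lie group act with cohomogeneity one on
  a connected manifold with weak holonomy $\Gt$.  Then the structure is
  equivalent to an invariant open subset of one of the following:
  \begin{enumerate}
  \item[(i)] the round $S^7$ or $\RP(7)$, with symmetry $\Gt$;
  \item[(ii)] the sine cone \eqref{eq:sine} over $F_{1,2}$, $F_{1,2}/\Z_3$
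    or $\CP(3)$, or its quotient by~$\iota$.
  \end{enumerate}
  All of these are solutions, and only those in \textup{(i)} are
  complete.\qed
\end{theorem}

\begin{remark}
  The same reasoning recovers \cite[Proposition~9.5]{CS} on symplectic
  structures, those with $d\phi=0$.  For these $z=p>0$ and
  $p'=\sum f_j^2\geqslant3p^{2/3}$.  So $I$ is bounded below, the volume is
  never stationary, and a special orbit can lie only at the lower end, with
  $p\to0$.  As $C\ne0$, a subalgebra containing two of the $\lie m_j$
  contains the third.  Hence $H$ is either $G=\Gt$ or a conjugate of the
  group used in \S\ref{sec:smooth}.  Thus $M$ is $I\times G/K$, which is
  incomplete, or is equivariantly diffeomorphic to $\R^7$,
  $\Lambda^2_-\CP(2)$ or $\Lambda^2_-S^4$.  For $G=\Gt$ the equation reads
  $f'=1$ and the metric is flat.
\end{remark}

\section{Smoothness at the Zero Section}
\label{sec:smooth}

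It remains to extend \eqref{eq:hol} over $s=0$ when $a=(1,0,0)$ and $G/K$
is $F_{1,2}$ or $\CP(3)$.  The subalgebra $\lie h=\lie k+\lie m_1$ belongs
to $H=\Un(2)$ or $\SP(1)\times\SP(1)$, and $G/H$ is $\CP(2)$ or $S^4$, with
tangent space $\lie n=\lie m_2+\lie m_3$.  Orient $\lie n$ so that
$\eta=\omega_2+\omega_3$ is anti-self-dual.  Then $V=\Lambda^2_-\lie n^*$
is an $H$-module, and we scale its inner product so that $\eta$,
$\re(u_2u_3)$ and $\im(u_2u_3)$ form an orthonormal basis.

The group $K$ fixes $\eta$.  For $Y\in\lie m_1$ we have $Y\hook\eta=0$, so
the definition of $\delta$ and \eqref{eq:structure} give
\begin{equation*}
  Y\cdot\eta=Y\hook\delta\eta=2\,Y\hook\alpha=2\re\bigl(u_1(Y)\,u_2u_3\bigr),
\end{equation*}
a vector of length $2\abs Y$.  The orbit map from $H/K$ to the unit sphere
of $V$ is therefore a covering, and hence a diffeomorphism.  It pulls the
round metric back to $4g_1$ and the area form to $\pm4\omega_1$.

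It follows that $(r,yK)\mapsto[y,r\eta]$ identifies $(0,\infty)\times G/K$
with the complement of the zero section in $G\times_HV=\Lambda^2_-(G/H)$.
The canonical connection of $G\to G/H$ has horizontal space $\lie n$, and
the vertical space is spanned by $\partial_r$ and $\lie m_1$.  So the
following are smooth on the whole bundle: the function $w=1+r^2$, the
pulled-back metric $g_2+g_3$, the tautological two-form $r\eta$, and the
Euclidean metric and volume form of the fibres,
\begin{equation*}
  g_V=dr^2+4r^2g_1,\qquad v=4r^2\,dr\wedge\omega_1.
\end{equation*}

Put $s=r^2$ in \eqref{eq:hol}, so that $P=r^4w$.  Since
$d(r\eta)=dr\wedge\eta+2r\alpha$, we get
\begin{equation}
  \label{eq:BS}
  \begin{split}
    \phi&=\tfrac18w^{-3/4}\,v+\tfrac12w^{1/4}\,d(r\eta),\\
    g&=\tfrac14w^{-1/2}\,g_V+w^{1/2}(g_2+g_3).
  \end{split}
\end{equation}
Both tensors are smooth across the zero section, and $g$ is positive
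definite there.  The $\Gt$-forms inducing a given metric make up a compact
set.  So by continuity $\phi$ is everywhere a $\Gt$-structure with metric
$g$, and it satisfies $d\phi=0=d\Hodge\phi$.  This completes the proof of
Theorem~\ref{thm:hol}.

\begin{thebibliography}{99}

\bibitem{BGPP}
V.~A. Belinskii, G.~W. Gibbons, D.~N. Page and C.~N. Pope,
\emph{Asymptotically Euclidean Bianchi IX metrics in quantum gravity},
Phys. Lett. B \textbf{76} (1978), 433--435.

\bibitem{BB}
L.~B\'erard-Bergery, \emph{Sur de nouvelles vari\'et\'es riemanniennes
d'Einstein}, Inst. \'Elie Cartan \textbf{6} (1982), 1--60.

\bibitem{BM}
A.~Bilal and S.~Metzger, \emph{Compact weak $G_2$-manifolds with conical
singularities}, Nuclear Phys. B \textbf{663} (2003), 343--364.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, New York, 1972.

\bibitem{Bryant}
R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math.
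\textbf{126} (1987), 525--576.

\bibitem{BS}
R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete
metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989),
829--850.

\bibitem{BHP}
T.~Buttsworth, S.~Hudecek and A.~Pulemotov, \emph{Integral Gauss formula
and the Poisson equation for the $G_2$-Laplacian}, arXiv:2606.29659.

\bibitem{CS}
R.~Cleyton and A.~Swann, \emph{Cohomogeneity-one $G_2$-structures},
J. Geom. Phys. \textbf{44} (2002), 202--220; arXiv:math/0111056.

\bibitem{CGLP}
M.~Cveti\v c, G.~W. Gibbons, H.~L\"u and C.~N. Pope, \emph{Cohomogeneity
one manifolds of $Spin(7)$ and $G_2$ holonomy}, Phys. Rev. D \textbf{65}
(2002), 106004; arXiv:hep-th/0108245.

\bibitem{FIMU}
M.~Fern\'andez, S.~Ivanov, V.~Mu\~noz and L.~Ugarte, \emph{Nearly hypo
structures and compact nearly K\"ahler 6-manifolds with conical
singularities}, J. London Math. Soc. \textbf{78} (2008), 580--604.

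\bibitem{FKMS}
Th.~Friedrich, I.~Kath, A.~Moroianu and U.~Semmelmann, \emph{On nearly
parallel $G_2$-structures}, J. Geom. Phys. \textbf{23} (1997), 259--286.

\bibitem{GPP}
G.~W. Gibbons, D.~N. Page and C.~N. Pope, \emph{Einstein metrics on $S^3$,
$\R^3$ and $\R^4$ bundles}, Comm. Math. Phys. \textbf{127} (1990),
529--553.

\bibitem{Gray}
A.~Gray, \emph{Weak holonomy groups}, Math. Z. \textbf{123} (1971),
290--300.

\bibitem{HN}
M.~Haskins and J.~Nordstr\"om, \emph{Cohomogeneity-one solitons in
Laplacian flow: local, smoothly-closing and steady solitons},
arXiv:2112.09095.

\bibitem{Hitchin}
N.~J. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math.
\textbf{288} (2001), 70--89; arXiv:math/0107101.

\bibitem{MS}
S.~B. Myers and N.~E. Steenrod, \emph{The group of isometries of a
Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem{WG}
J.~A. Wolf and A.~Gray, \emph{Homogeneous spaces defined by Lie group
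automorphisms I, II}, J. Differential Geom. \textbf{2} (1968), 77--114 and
115--159.

\end{thebibliography}

\end{document}
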